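\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ad}{\operatorname{ad}}

\title[On the tempered $L$-function conjecture]{On tempered generic representations and their $L$-functions: a short proof in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a quasi-split connected reductive group over a non-Archimedean local field. We give a short proof of Shahidi's tempered $L$-function conjecture, a theorem of Heiermann and Opdam in characteristic $0$ and of del Castillo, Henniart and Lomel\'i in positive characteristic. The $\gamma$-factors of a generic cuspidal representation determine a complex reductive Lie algebra. We show that a generic representation is tempered exactly when the real part of its cuspidal support comes from an $\sltwo$-triple in that algebra, and the conjecture follows at once. The proof needs no Hecke algebra, no residue calculus and no case-by-case verification.
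\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a non-Archimedean local field of arbitrary characteristic, and $G$ a quasi-split connected reductive group over $F$. The Langlands-Shahidi (LS) method attaches $\gamma$-factors and $L$-functions to the generic representations of the Levi subgroups of $G$. It is due to Shahidi in characteristic $0$ \cite{Sha90} and to Lomel\'i in characteristic $p$ \cite{Lom}. Shahidi's \emph{tempered $L$-function conjecture} says that these $L$-functions are holomorphic on ${\rm Re}(s)>0$ when the representation is tempered. Heiermann and Opdam proved it in characteristic $0$ \cite{HO}. Del Castillo, Henniart and Lomel\'i showed that the same argument works in characteristic $p$ \cite{dCHL}; split groups had been treated earlier by means of close local fields \cite{Lom19}.

The argument of \cite{HO,dCHL} has three substantial ingredients. The first is Heiermann's theorem that the cuspidal support of a discrete series is a residue point of the Plancherel measure \cite{He04}. The second is the Iwahori-spherical case of the conjecture \cite{MS}, which rests on the Kazhdan-Lusztig classification \cite{KL}. The third is a condition on the parameters of the Plancherel measure, which reduces the general case to the Iwahori-spherical one. It is verified by inspecting the Levi subgroups of corank $2$, with a local-global argument along the way.

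We give a proof that uses none of the three. It has two steps. First, for a unitary generic cuspidal representation $\rho$, we show that the restricted coroots whose $\gamma$-factor vanishes at $s=0$ form a root system. The point is integrality. It holds because the reflection in such a coroot already lies in the Weyl group of the auxiliary group that defines its $\gamma$-factor. We obtain a complex reductive Lie algebra $\g$, and orders of $\gamma$-factors become differences of dimensions of eigenspaces in $\g$. Second, we show that a generic representation with cuspidal support $\rho_\nu$ is tempered if and only if $2\nu$ is the neutral element of an $\sltwo$-triple in $\g$. The two implications are proved together by induction, each using the other for Levi subgroups. The conjecture is then read off from the weights of representations of $\sltwo$.

Several of the ideas have earlier sources. The auxiliary groups go back to an observation of Arthur, see \cite[\S4]{Sha02}. Our treatment of cuspidal representations is modelled on \cite[\S7]{Sha90}. The root system is a rescaled dual of Silberger's \cite{Si81}, and its integrality is essentially the condition checked in \cite[\S\S5--6]{HO}; see also \cite[Appendix A]{OS}. Computing orders of $\gamma$-factors by counting roots is also from \cite{HO}. Testing the genericity of a Langlands quotient with the local coefficient is as in \cite{CSh,HM}. The link between genericity and open orbits is known for Iwahori-spherical representations \cite{BM,Ree} and is studied for Langlands parameters in \cite{CDFZ}, while \cite{He06} relates residue points to nilpotent orbits. What we add is the uniform proof of integrality and the induction of the second step.

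The paper is organized as follows. Section~\ref{s:results} states the results, and Section~\ref{s:setup} lists the facts that we take from the literature. The Lie algebra is built in Section~\ref{s:cusp}, and Section~\ref{s:sl2} contains a lemma on $\sltwo$-triples. Section~\ref{s:temp} proves the temperedness criterion and the conjecture. In Section~\ref{s:smc} we deduce the standard module conjecture. That last deduction does use Heiermann's theorem, as do those in \cite{HM,dCHL}.

\subsection*{Notation}
An algebraic group over $F$ and its group of $F$-points are denoted by the same letter. We fix a Borel subgroup $B=TU$ of $G$, and a non-trivial character $\psi$ of $F$, which we omit from the notation. Levi subgroups and parabolic subgroups contain $T$, but the latter need not contain $B$. Representations are smooth and complex, and a \emph{constituent} is an irreducible subquotient. Normalized induction from $Q=MN$ is written ${\rm I}_Q^G$, or ${\rm I}_M^G$ when only the constituents matter.

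For a Levi subgroup $M$, let $a_M^*={\rm Hom}_F(M,\mathbb G_m)\otimes\mathbb R$. If $\sigma$ is a representation of $M$ and $\lambda=\sum\chi_j\otimes s_j$ lies in $a_M^*\otimes\mathbb C$, then $\sigma_\lambda$ is the twist of $\sigma$ by $\prod|\chi_j|_F^{s_j}$. For $L\subset M$ we have $a_M^*\subset a_L^*\subset X^*(T_{\overline F})\otimes\mathbb R$. We fix a scalar product on the last space, invariant under the Galois group and the absolute Weyl group.

By \emph{coroots} we mean absolute coroots. They are linear forms on that space, and those vanishing on $a_M^*$ are the coroots of $M$. Let $\Sigma(M)$ be the set of non-zero restrictions to $a_M^*$ of coroots of $G$. For $Q=MN$, let $\Sigma(Q)\subset\Sigma(M)$ be the subset coming from $N$. For $\alpha\in\Sigma(M)$, let $s_\alpha$ be the orthogonal reflection of $a_M^*$ fixing $\ker\alpha$. Let $r_\alpha$ be the adjoint representation of ${}^LM$ on the sum of the root spaces of the dual group whose roots restrict to $\alpha$. When $Q$ is maximal, $\Sigma(Q)=\{\alpha,2\alpha,\dots,m\alpha\}$ and $r_{i\alpha}$ is Shahidi's $r_i$. Thus the $r_\alpha$ are the LS representations of \cite{dCHL}.

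\section{The results}\label{s:results}

An irreducible representation of $G$ is \emph{$\theta$-generic}, for a non-degenerate character $\theta$ of $U$, if it has a non-zero $(U,\theta)$-equivariant linear form. It is \emph{generic} if that holds for some $\theta$. For a generic representation $\sigma$ of $M$, the LS method gives non-zero rational functions $\gamma(s,\sigma,r_\alpha)$ of $q^{-s}$, where $q$ is the cardinality of the residue field. For tempered $\sigma$, one defines $L(s,\sigma,r_\alpha)^{-1}$ as the polynomial in $q^{-s}$, with constant term $1$, which has the same zeros as $\gamma(s,\sigma,r_\alpha)$. Our main purpose is to prove the following, which contains \cite[Theorem 1.1]{dCHL}.

\begin{theorem}\label{TLC}
Let $\sigma$ be an irreducible tempered generic representation of a Levi subgroup $M$ of $G$, and $\alpha\in\Sigma(M)$. Every pole of $L(s,\sigma,r_\alpha)$ has its real part in $\{0,-\frac12,-1,\dots\}$. In particular, $L(s,\sigma,r_\alpha)$ is holomorphic on ${\rm Re}(s)>0$.
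\end{theorem}

We also recover the standard module conjecture, \cite[Theorem 1.2]{dCHL}.

\begin{theorem}\label{SMC}
A standard module of $G$ whose Langlands quotient is generic is irreducible.
\end{theorem}

Both come from a criterion for temperedness. Any generic representation of $G$ is a constituent of some ${\rm I}_L^G(\rho_\nu)$, where $\rho$ is a unitary cuspidal generic representation of a Levi subgroup $L$, and $\nu\in a_L^*$. Put
\[ R=\{\beta\in\Sigma(L) : \gamma(s,\rho,r_\beta)\text{ vanishes at }s=0\}. \]
We shall see that $R$ is a reduced root system. Let $\g$ be the complex reductive Lie algebra with Cartan subalgebra $a_L^*\otimes\mathbb C$ and roots $R$. Call $\nu$ \emph{neutral} in $\g$ if there is an $\sltwo$-triple $(e,2\nu,f)$ in $\g$; the zero triple is allowed.

\begin{theorem}\label{CRIT}
A generic constituent of ${\rm I}_L^G(\rho_\nu)$ is tempered if and only if $\nu$ is neutral in $\g$.
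\end{theorem}

\begin{remark}
The remaining result of \cite{dCHL}, on unramified unitary representations of classical groups, is independent of these and is not treated here. As stated in the first arXiv version, it needs a further hypothesis. Indeed, the representation of ${\rm Sp}_4(F)$ induced from $|\cdot|_F^{2}\otimes 1$ on ${\rm GL}_1\times{\rm SL}_2$ has the trivial representation, which is unitary, as its unramified constituent.
\end{remark}

\section{Mise en place}\label{s:setup}

The facts quoted in this section hold in every characteristic, and none of them depends on the tempered $L$-function conjecture.

\subsection{Auxiliary groups}
Let $\alpha\in\Sigma(M)$. The coroots of $G$ whose restriction to $a_M^*$ lies in $\mathbb Z\alpha$ form a closed, Galois-stable subsystem. With the corresponding roots, they define a quasi-split group $G_\alpha$ with maximal torus $T$, having $M$ as a maximal Levi subgroup. If $\alpha$ is \emph{indivisible}, that is, the shortest element of $\Sigma(M)$ on its ray, then $G_\alpha$ is a Levi subgroup of $G$. In general it need not be a subgroup of $G$, but its Weyl group is a subgroup of that of $G$. Call $\alpha$ \emph{self-associate} if $M$ is smaller than its normalizer in $G_\alpha$.

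\begin{lemma}\label{lem:int}
Any element of $G_\alpha\setminus M$ normalizing $M$ acts on $a_M^*$ as $s_\alpha$. If $\alpha$ is self-associate, then $\alpha'-s_\alpha(\alpha')\in\mathbb Z\alpha$ for all $\alpha'\in\Sigma(M)$.
\end{lemma}

\begin{proof}
After multiplication by an element of $M$, the element normalizes $T$. It then gives an element $w$ of the absolute Weyl group of $G_\alpha$ which preserves $a_M^*$ and is not in the Weyl group of $M$. The latter is the pointwise stabilizer of $a_M^*$, so $w$ acts non-trivially on $a_M^*$. Now $w$ is a product of reflections attached to coroots of $G_\alpha$, and those coroots vanish on $\ker\alpha$. So $w$ fixes $\ker\alpha$ pointwise, and being orthogonal it acts on $a_M^*$ as $s_\alpha$. For the same reason, if $b$ is a coroot of $G$, then $b-w(b)$ is an integral combination of coroots of $G_\alpha$. Restricting to $a_M^*$ gives the second assertion.
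\end{proof}

\subsection{Induced representations}\label{ss:ind}
For $z\in a_T^*$, let $Q_z$ be the parabolic subgroup defined by the coroots $b$ with $b(z)\geq0$. Its Levi subgroup $M_z$ satisfies $z\in a_{M_z}^*$. A \emph{Langlands datum} is a pair $(z,\tau)$, with $\tau$ an irreducible tempered representation of $M_z$. Its \emph{standard module} is ${\rm I}(z,\tau)={\rm I}_{Q_z}^G(\tau_z)$. We write $J_{\overline Q|Q}$ for the usual intertwining operator, where $\overline Q$ is opposite to $Q$. We use three classical facts.

\begin{itemize}
\item[(G1)] \emph{Heredity} (\cite{Ro,CS}; \cite[\S2]{Lom19}). Taking $\theta$-Whittaker functionals is an exact functor. If $\tau$ is an irreducible representation of $M$, those on ${\rm I}_Q^G(\tau)$ form a space of dimension at most $1$, which is zero unless $\tau$ is generic. So ${\rm I}_Q^G(\tau)$ has at most one $\theta$-generic constituent, counting multiplicity.

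\item[(G2)] \emph{Langlands classification} (\cite[VII.4]{Ren}; \cite[IV.2]{Wa}). Let $(z,\tau)$ be a Langlands datum and $Q=Q_z$. The operator $J_{\overline Q|Q}(\tau_\lambda)$ is holomorphic at $\lambda=z$, and its image there is the unique irreducible quotient ${\rm J}(z,\tau)$ of ${\rm I}(z,\tau)$. Every irreducible representation of $G$ is some ${\rm J}(z,\tau)$, for a datum unique up to conjugacy. It is tempered if and only if $z=0$.

\item[(G3)] \emph{Cuspidal intertwining operators} (Harish-Chandra; see \cite[\S5.4]{Si79}, \cite[IV.1]{Wa}). Let $P=LN$ be maximal, $\rho$ an irreducible unitary cuspidal representation of $L$, and $\lambda\in a_L^*$ non-zero and orthogonal to $a_G^*$. Then $s\mapsto J_{\overline P|P}(\rho_{s\lambda})$ is holomorphic at every real $s\neq0$. At $s=0$ it has at most a simple pole, and it has none unless $w(\rho)\simeq\rho$ for some $w\in G\setminus L$ normalizing $L$.
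\end{itemize}

Let $\pi$ be a constituent of ${\rm I}_L^G(\rho_\nu)$, with $\rho$ cuspidal. Two remarks will be used repeatedly.
\begin{itemize}
\item[(A)] For any $z\in a_L^*$, there is a constituent $\tau$ of ${\rm I}_L^{M_z}(\rho_{\nu-z})$ such that $\pi$ is a constituent of ${\rm I}_{Q_z}^G(\tau_z)$. This is induction in stages.
\item[(B)] We can write $\pi={\rm J}(z,\tau)$ with $z\in a_L^*$ and $\tau$ a constituent of ${\rm I}_L^{M_z}(\rho_{\nu-z})$. This follows by conjugating the Langlands datum, since the cuspidal support is unique up to conjugacy.
\end{itemize}
In both cases $\tau$ is generic if $\pi$ is, by (G1).

\subsection{Local coefficients and $\gamma$-factors}
Let $Q=MN$, and let $\sigma$ be an irreducible representation of $M$ such that ${\rm I}_Q^G(\sigma)$ has a $\theta$-generic constituent. Jacquet's integral gives a non-zero $\theta$-Whittaker functional $\Lambda_Q(\lambda)$ on ${\rm I}_Q^G(\sigma_\lambda)$, holomorphic in $\lambda\in a_M^*\otimes\mathbb C$, and likewise for $\overline Q$. Shahidi's local coefficient \cite{Sha81} is the meromorphic function $C_Q$ defined by
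\begin{equation}\label{eq:C}
\Lambda_{\overline Q}(\lambda)\circ J_{\overline Q|Q}(\sigma_\lambda)=C_Q(\lambda,\sigma)^{-1}\Lambda_Q(\lambda).
\end{equation}

We write $\doteq$ for equality up to a holomorphic factor without zeros; the choices of $\theta$, $\psi$ and measures only contribute such factors. For real $x$, put
\[ d_\alpha(x,\sigma)={\rm ord}_{s=x}\,\gamma(s,\sigma,r_\alpha), \]
which is positive at a zero and negative at a pole. The properties below come with the construction of the $\gamma$-factors. See \cite[Theorem 3.5 and \S4]{Sha90} in characteristic $0$, and Section~2 and the main theorem of \cite{Lom} in characteristic $p$.

\begin{itemize}
\item[(LS1)] \emph{Twists and conjugation.} We have $\gamma(s,\sigma_\lambda,r_\alpha)\doteq\gamma(s+\alpha(\lambda),\sigma,r_\alpha)$. For $w\in G$ normalizing $T$, we have $\gamma(s,w(\sigma),r_{w(\alpha)})\doteq\gamma(s,\sigma,r_\alpha)$.

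\item[(LS2)] \emph{Local coefficient.} We have $C_Q(\lambda,\sigma)\doteq\prod_{\alpha\in\Sigma(Q)}\gamma(\alpha(\lambda),\sigma,r_\alpha)$. (The case of a non-maximal $Q$ follows from the maximal one by \cite[Proposition 3.2.1]{Sha81}.)

\item[(LS3)] \emph{Multiplicativity.} If $\sigma$ is a generic constituent of ${\rm I}_L^M(\rho)$, with $\rho$ cuspidal, then $\gamma(s,\sigma,r_\alpha)\doteq\prod_\beta\gamma(s,\rho,r_\beta)$, over the $\beta\in\Sigma(L)$ restricting to $\alpha$. (This is usually stated for subrepresentations. By (LS1) it makes no difference.)

\item[(LS4)] \emph{Functional equation.} If $\sigma$ is unitary, then $d_\alpha(1-x,\sigma)=-d_\alpha(x,\sigma)$.

\item[(LS5)] \emph{Shahidi's induction.} The function $\gamma(s,\sigma,r_\alpha)$ is the first $\gamma$-factor of the pair $(G_\alpha,M)$. See \cite[Proposition 4.1]{Sha90} and \cite[\S4]{Sha02}.
\end{itemize}

Property (LS4) combines the local functional equation $\gamma(s,\sigma,r_\alpha)\gamma(1-s,\tilde\sigma,r_\alpha)\doteq1$ with the relation $\overline{\gamma(\bar s,\sigma,r_\alpha)}\doteq\gamma(s,\bar\sigma,r_\alpha)$ and the isomorphism $\bar\sigma\simeq\tilde\sigma$. The relation comes from conjugating \eqref{eq:C}, since (LS2) and (LS5) define the $\gamma$-factors recursively.

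In (LS5), when $G$ is not split and $\alpha$ is divisible, matching the $L$-groups may require pulling $\sigma$ back to a central extension of $G_\alpha$ by an induced torus, and twisting it by a unitary character. This changes neither the root system nor the Weyl group, and a unitary cuspidal generic representation remains so. We use nothing more when we apply (LS5).

\section{On cuspidal representations and their root systems}\label{s:cusp}

Let $\rho$ be an irreducible unitary cuspidal generic representation of a Levi subgroup $L$. Write $d_\beta(x)=d_\beta(x,\rho)$ and $n_\beta=d_\beta(0)$ for $\beta\in\Sigma(L)$, and let both be zero for $\beta\notin\Sigma(L)$. Parts (a) and (c) of the next proposition are due to Shahidi \cite[\S7]{Sha90}. We prove them along with (b), which is what gives integrality.

\begin{proposition}\label{prop:cusp}
Let $\beta\in\Sigma(L)$.
\begin{itemize}
\item[(a)] We have $d_\beta(x)=0$ for $x\neq0,1$, and $n_\beta=-d_\beta(1)\geq0$.
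\item[(b)] If $n_\beta>0$, then $\beta$ is self-associate.
\item[(c)] If $\beta$ is indivisible, then $\sum_{j\geq1}n_{j\beta}\leq1$. In case of equality, some $w\in G$ normalizing $L$ acts on $a_L^*$ as $s_\beta$ and satisfies $w(\rho)\simeq\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
We argue for all $G$, $L$, $\rho$ at once, by induction on the number of positive integral multiples of $\beta$ in $\Sigma(L)$. By (LS5) we may replace $G$ with $G_\beta$; in case (c) this is just a Levi subgroup of $G$ and $\rho$ is unchanged. Then $L$ is the Levi subgroup of a maximal parabolic subgroup $P$, with $\Sigma(P)=\{\beta,\dots,m\beta\}$.

Take $\lambda\in a_L^*$ orthogonal to $a_G^*=\ker\beta$, with $\beta(\lambda)=1$. Let $c(x)$ be the order of $C_P(s\lambda,\rho)$ at $s=x$. By \eqref{eq:C}, the order of a zero of $C_P$ is at most the order of the pole of the intertwining operator at that point. So (LS2) and (G3) give
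\[ c(x)=\sum_{j\geq1}d_{j\beta}(jx),\qquad c(x)\leq0\ \text{ for }x\neq0,\qquad c(0)\leq1. \]
Moreover, $c(0)=1$ forces $w(\rho)\simeq\rho$ for some $w\in G\setminus L$ normalizing $L$.

By induction, (a) and (b) hold for $j\beta$ when $j\geq2$. If $n_{j\beta}>0$ for such a $j$, then Lemma~\ref{lem:int} gives
\[ 2\beta=\beta-s_{j\beta}(\beta)\in\mathbb Z\,j\beta, \]
so $j=2$. Therefore $c(x)=d_\beta(x)+d_{2\beta}(2x)$, and the last term vanishes for $x\neq0,\frac12$. Hence $d_\beta(x)\leq0$ for those $x$. By (LS4) we have $d_\beta(\frac12)=0$, so $d_\beta(x)\leq0$ for all $x\neq0$. Since $d_\beta(1-x)=-d_\beta(x)$, this proves (a).

Finally, $c(0)=\sum_jn_{j\beta}$ is a sum of non-negative integers. The properties of $c(0)$ noted above, with Lemma~\ref{lem:int}, give (b) and (c).
\end{proof}

\begin{corollary}\label{cor:root}
The set $R=\{\beta\in\Sigma(L):n_\beta>0\}$ is a reduced root system in its span, with reflections $s_\beta$, and $n_\beta=1$ for $\beta\in R$.
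\end{corollary}

\begin{proof}
Let $\beta\in R$, and apply (c) to the indivisible element on its ray. We find that $n_\beta=1$, that $\beta$ is the only element of $R$ on that ray, and that $s_\beta$ is induced by an element of $G$ fixing the class of $\rho$. By (LS1), $s_\beta$ preserves $R$. By (b) and Lemma~\ref{lem:int}, $\beta'-s_\beta(\beta')\in\mathbb Z\beta$ for all $\beta'\in R$.
\end{proof}

We can therefore form the complex reductive Lie algebra
\[ \g=(a_L^*\otimes\mathbb C)\oplus\bigoplus_{\beta\in R}\g^\beta. \]
Its centre contains $a_G^*$. The intersection $a_L^*\cap[\g,\g]$ is spanned by the $(-1)$-eigenvectors of the $s_\beta$, so it is orthogonal to $a_G^*$.

Let $M\supset L$ be a Levi subgroup, and $\m$ the centralizer of $a_M^*$ in $\g$. The roots of $\m$ are the elements of $R$ coming from coroots of $M$. So $\m$ is the Lie algebra that our construction attaches to $M$ and $\rho$. If $M=M_z$ with $z\in a_L^*$, then $\m$ is the centralizer of $z$. For $\alpha\in\Sigma(M)$, the $\alpha$-weight space of $a_M^*$ in $\g$ is an $\m$-module, which we denote by $V^\alpha$.

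Now fix $\nu\in a_L^*$. For an $\ad\nu$-stable subspace $V$ of $\g$, let $V_x$ be the $x$-eigenspace of $\ad\nu$ in $V$. Let $\sigma$ be a generic constituent of ${\rm I}_L^M(\rho_\nu)$. By (LS3) and (LS1), $d_\alpha(x,\sigma)$ is the sum of the $d_\beta(x+\beta(\nu))$ over the $\beta$ restricting to $\alpha$. By Proposition~\ref{prop:cusp}(a) and Corollary~\ref{cor:root}, this says that
\begin{equation}\label{eq:order}
d_\alpha(x,\sigma)=\dim V^\alpha_{-x}-\dim V^\alpha_{1-x}.
\end{equation}

\section{On $\sltwo$-triples}\label{s:sl2}

We keep $\g$ and $\nu$. A \emph{decomposition} of $\nu$ is an $\sltwo$-triple $(e,h,f)$ in $\g$, with $h\in a_L^*$, such that $z=\nu-h/2$ centralizes the triple. We refer to it as $\nu=h/2+z$. Then $e\in\g_1$, and we call the decomposition \emph{open} if $[e,\g_0]=\g_1$. The following lemma is classical in substance, compare \cite{Vi,KL,CDFZ}. Its proof uses only basic facts on nilpotent orbits \cite[Chapter 3]{CM}.

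\begin{lemma}\label{lem:sl2}\leavevmode
\begin{itemize}
\item[(a)] There is an open decomposition of $\nu$.
\item[(b)] A decomposition $\nu=h/2+z$ is open if and only if $\dim\n_0=\dim\n_1$, where $\n=\bigoplus_{\beta(z)>0}\g^\beta$.
\item[(c)] If $\nu$ is neutral, then $z=0$ in every open decomposition.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal G_0$ be the connected group of automorphisms of $\g$ with Lie algebra $\ad\g_0$. It fixes $\nu$.

(a) The elements of $\g_1$ are nilpotent, and there are finitely many nilpotent orbits. So one orbit contains a non-empty Zariski open subset of $\g_1$. Take $e$ in that subset. Comparing tangent spaces gives $\g_1\subset[e,\g]$, hence $\g_1=[e,\g_0]$.

Complete $e$ to an $\sltwo$-triple, and let $h$ be the component in $\g_0$ of its neutral element. Then $[h,e]=2e$ and $h\in[e,\g]$, so Morozov's lemma gives a triple $(e,h,f)$. We may replace $f$ by its component in $\g_{-1}$. Since $h$ is a semisimple element of $\g_0$, we may conjugate by $\mathcal G_0$ and assume $h\in a_L^*\otimes\mathbb C$. As $h$ lies in $[\g,\g]$ and has integral eigenvalues, it lies in $a_L^*$. Then $z=\nu-h/2$ commutes with $e$, $h$ and $f$.

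(b) Let $V$ be the $t$-eigenspace of $\ad z$ in $\g$. It is a module for the triple, and $V_0$ and $V_1$ are its $h$-weight spaces of weights $-2t$ and $2-2t$. Both are zero unless $2t\in\mathbb Z$. By the representation theory of $\sltwo$, the map $\ad e\colon V_0\to V_1$ is surjective if $t\leq0$ and injective if $t>0$. So $\ad e\colon\g_0\to\g_1$ is surjective exactly when $\dim\n_0=\dim\n_1$.

(c) A triple $(e',2\nu,f')$ is a decomposition of $\nu$, and it is open by (b). Let $(e,h,f)$ be any open decomposition. The $\mathcal G_0$-orbits of $e$ and $e'$ are both Zariski open in $\g_1$, so they coincide. From $\nu\in[e',\g]$ we thus get $\nu\in[e,\g]$. As also $h\in[e,\g]$, we can write $z=[e,y]$. For the Killing form $\kappa$ we then have
\[ \sum_{\beta\in R}\beta(z)^2=\kappa(z,[e,y])=\kappa([z,e],y)=0. \]
So $z$ is central and lies in $[\g,\g]$, whence $z=0$.
\end{proof}

We add one remark, for a decomposition $\nu=h/2+z$.
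\begin{itemize}
\item[(C)] If ${\rm I}_L^G(\rho_\nu)$ has a tempered constituent and $z\in a_G^*$, then $z=0$.
\end{itemize}
Indeed, the central character is then unitary, so $\nu$ is orthogonal to $a_G^*$. The same is true of $h$, which lies in $a_L^*\cap[\g,\g]$, and hence of $z$.

\section{Tempered representations and their $L$-functions}\label{s:temp}

\subsection{Generic Langlands quotients}
The local coefficient detects open decompositions.

\begin{lemma}\label{lem:open}
Let $\nu=h/2+z$ be a decomposition, and $\tau$ a tempered constituent of ${\rm I}_L^{M_z}(\rho_{h/2})$. Assume that ${\rm I}(z,\tau)$ has a $\theta$-generic constituent. Then ${\rm J}(z,\tau)$ is $\theta$-generic if and only if the decomposition is open.
\end{lemma}

\begin{proof}
Put $Q=Q_z$. If $Q=G$, both conditions hold, the second because $\n=0$. Assume $Q\neq G$. By (G2) and \eqref{eq:C}, the function $C_Q(\lambda,\tau)^{-1}$ is holomorphic at $z$. It is non-zero there exactly when $\Lambda_{\overline Q}(z)$ is non-zero on the subrepresentation ${\rm J}(z,\tau)$ of ${\rm I}_{\overline Q}^G(\tau_z)$. By (G1), that happens exactly when ${\rm J}(z,\tau)$ is $\theta$-generic.

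So we need the order of $C_Q(sz,\tau)$ at $s=1$. We have $\alpha(z)>0$ for $\alpha\in\Sigma(Q)$, and $\n$ is the sum of the corresponding $V^\alpha$. Also, $\tau_z$ is a generic constituent of ${\rm I}_L^{M_z}(\rho_\nu)$. By (LS2), (LS1) and \eqref{eq:order}, the order is
\[ \sum_{\alpha\in\Sigma(Q)}d_\alpha(\alpha(z),\tau)=\sum_{\alpha\in\Sigma(Q)}d_\alpha(0,\tau_z)=\dim\n_0-\dim\n_1. \]
By Lemma~\ref{lem:sl2}(b), it is zero exactly when the decomposition is open.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{CRIT}]
We use induction on $\dim G$. Let $\pi$ be a $\theta$-generic constituent of ${\rm I}_L^G(\rho_\nu)$.

Assume that $\pi$ is tempered, and choose an open decomposition $\nu=h/2+z$. Suppose $z\neq0$. By (C), $M=M_z$ is then a proper Levi subgroup. By (A), $\pi$ is a constituent of ${\rm I}_{Q_z}^G(\tau_z)$ for a generic constituent $\tau$ of ${\rm I}_L^M(\rho_{h/2})$. The triple lies in the centralizer $\m$ of $z$, so $h/2$ is neutral in $\m$. By induction, $\tau$ is tempered. Lemma~\ref{lem:open} now shows that ${\rm J}(z,\tau)$ is $\theta$-generic, so it equals $\pi$ by (G1). But ${\rm J}(z,\tau)$ is not tempered, by (G2). This contradiction shows that $z=0$, so $\nu$ is neutral.

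Conversely, assume that $\nu$ is neutral. Write $\pi={\rm J}(z,\tau)$ as in (B), and put $M=M_z$. Then $\tau$ is a tempered generic constituent of ${\rm I}_L^M(\rho_{\nu-z})$. So $\nu-z$ is neutral in $\m$: by induction if $M\neq G$, and by the previous paragraph if $M=G$. As $z$ is central in $\m$, we get a decomposition $\nu=h/2+z$. It is open by Lemma~\ref{lem:open}, because $\pi$ is $\theta$-generic. Lemma~\ref{lem:sl2}(c) gives $z=0$, so $\pi$ is tempered.
\end{proof}

\subsection{The tempered $L$-function conjecture}

\begin{proof}[Proof of Theorem~\ref{TLC}]
The poles of $L(s,\sigma,r_\alpha)$ are the zeros of $\gamma(s,\sigma,r_\alpha)$. Replacing $\sigma$ with $\sigma_\lambda$, for $\lambda$ purely imaginary, keeps it tempered and generic. By (LS1), it translates the zeros by any prescribed imaginary number. So it is enough to consider real zeros.

Write $\sigma$ as a constituent of ${\rm I}_L^M(\rho_\nu)$, with $\rho$ unitary cuspidal and $\nu\in a_L^*$; by (G1), $\rho$ is generic. Theorem~\ref{CRIT} for $M$ gives a triple $(e,2\nu,f)$ in $\m$. Under that triple, the $\m$-module $V^\alpha$ is a sum of irreducible modules, say of dimensions $k_1+1,\dots,k_l+1$. On the $j$-th summand, the eigenvalues of $\nu$ are $-k_j/2,\,1-k_j/2,\dots,k_j/2$, each occurring once. Its contribution to \eqref{eq:order} is therefore $1$ at $x=-k_j/2$, is $-1$ at $x=1+k_j/2$, and is $0$ elsewhere. Hence the real zeros of $\gamma(s,\sigma,r_\alpha)$ are the numbers $-k_j/2$.
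\end{proof}

\section{On standard modules}\label{s:smc}

For Theorem~\ref{SMC} we must also handle tempered representations that are not generic. We quote two more results, neither of which was used above.

\begin{itemize}
\item[(G4)] (Heiermann, the main result of \cite{He04}, valid in every characteristic.) If ${\rm I}_L^G(\rho_\nu)$ has a square-integrable constituent, then Harish-Chandra's function $\lambda\mapsto\mu(\rho_\lambda)$ has a pole of order $\dim a_L^*-\dim a_G^*$ at $\nu$. The order is the number of polar hyperplanes through $\nu$ minus the number of zero hyperplanes through $\nu$, counted with multiplicity.

\item[(G5)] (\cite[XI.2.13]{BW}.) If ${\rm J}(z',\tau')$ is a constituent of ${\rm I}(z,\tau)$ other than ${\rm J}(z,\tau)$, then the dominant conjugate of $z'$ is strictly smaller than that of $z$ in the dominance order. In particular, $\|z'\|<\|z\|$.
\end{itemize}

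\begin{proposition}\label{prop:all}
Let $\rho$ be unitary cuspidal generic. If ${\rm I}_L^G(\rho_\nu)$ has a tempered constituent, then $\nu$ is neutral in $\g$.
\end{proposition}

\begin{proof}
A tempered representation is a constituent of one induced from a square-integrable representation of a Levi subgroup $M$. After conjugation, we may assume that the latter is a constituent of ${\rm I}_L^M(\rho_\nu)$. An element neutral in $\m$ is neutral in $\g$, so we may assume $M=G$.

Let $P$ be a parabolic subgroup with Levi subgroup $L$. Up to a constant, $\mu^{-1}$ is the scalar $J_{P|\overline P}J_{\overline P|P}$. So \eqref{eq:C} and (LS2) give
\[ \mu(\rho_\lambda)\doteq C_P(\lambda,\rho)\,C_{\overline P}(\lambda,\rho)\doteq\prod_{\beta\in\Sigma(L)}\gamma(\beta(\lambda),\rho,r_\beta). \]
By Section~\ref{s:cusp}, the order of its pole at $\nu$ is $\dim\g_1-(\dim\g_0-\dim a_L^*)$. Thus (G4) says that $\dim\g_0-\dim\g_1=\dim a_G^*$. Take an open decomposition $\nu=h/2+z$. The kernel of $\ad e\colon\g_0\to\g_1$ has dimension $\dim a_G^*$, so it equals $a_G^*\otimes\mathbb C$. It contains $z$, and (C) gives $z=0$.
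\end{proof}

The final step is that of Heiermann and Mui\'c \cite[Theorem 2.3]{HM}.

\begin{proof}[Proof of Theorem~\ref{SMC}]
Let $\pi={\rm J}(z,\tau)$ be generic, and a constituent of ${\rm I}_L^G(\rho_\nu)$. By (G1), it occurs only once in ${\rm I}(z,\tau)$. Suppose that ${\rm I}(z,\tau)$ has another constituent. That one is also a constituent of ${\rm I}_L^G(\rho_\nu)$, so we can write it as ${\rm J}(z',\tau')$ as in (B). By (G5), $\|z'\|<\|z\|$.

Put $M'=M_{z'}$. Proposition~\ref{prop:all}, applied to $M'$ and $\tau'$, shows that $\nu-z'$ is neutral in $\m'$. By (A), $\pi$ is a constituent of ${\rm I}_{Q_{z'}}^G(\tau''_{z'})$ for a generic constituent $\tau''$ of ${\rm I}_L^{M'}(\rho_{\nu-z'})$. By Theorem~\ref{CRIT}, $\tau''$ is tempered. So $\pi$ is a constituent of the standard module ${\rm I}(z',\tau'')$, and (G5) and (G2) give $\|z\|\leq\|z'\|$, a contradiction.
\end{proof}

\end{document}
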